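\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\SIH}{\mathrm{SIH}}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathsf T}
\newcommand{\bs}{\bm\sigma}
\newcommand{\ve}[1]{\mathbf{#1}}

\begin{document}
\title{The Complexity of Unweighted Two-Qubit Exchange Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hamiltonians that place one fixed interaction $h_M=\sum_{a,b}M_{ab}\,\sigma^a\otimes\sigma^b$, with coefficient one, on every edge of a simple graph. We classify their ground-energy problem for every real normal $3\times3$ matrix $M$. This family contains all XYZ interactions and all XXZ interactions with an axial antisymmetric exchange term. Call $M$ ferromagnetic if $-\|M\|$ is one of its eigenvalues; these cases lie in BQP by known results. Every other case is QMA-complete, StoqMA-complete or NP-complete, according to an explicit condition on the eigenvalues.

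In particular, the unweighted antiferromagnetic XY model is QMA-complete with no restriction on the magnetization, and a single unweighted stoquastic interaction is StoqMA-complete already at locality two. Outside the normal family, we prove QMA-completeness for almost every $M$ whose symmetric part is not ferromagnetic. The main tool is a compiler that generates local fields and weighted couplings from unit copies of the given interaction.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of the Local Hamiltonian problem can store information in the supports of its terms, in their matrices, and in their strengths. The Single-Interaction Hamiltonian (SIH) model of Hecker~\cite{Hec26a} keeps only the supports. That work converts any positive-weight $k$-local interaction into a different, $(k+1)$-local interaction with unit weights. It thereby obtains a QMA-complete $\SIH_3$ problem and a StoqMA-complete stoquastic $\SIH_3$ problem, and it asks for a classification at locality two.

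QMA-completeness at locality two has since been shown for the Heisenberg interaction and for a two-parameter family of swap-asymmetric interactions (see~\cite{Hec26b} and Section~\ref{sec:previous}). Here we treat the general exchange interaction
\[
h_M=\sum_{a,b\in\{x,y,z\}}M_{ab}\,\sigma^a\otimes\sigma^b,\qquad M\in\R^{3\times3}.
\]
We write $\SIH_2(M)$ for the ground-energy problem of unweighted sums of $h_M$.

\subsection{A Compiler That Keeps the Interaction}

Our compiler changes neither the locality nor the interaction. It has two stages.

The first stage joins a set of qubits to a much larger cloud of new qubits. The total spin of the cloud is almost classical, and it freezes the set in a common direction. We do not need the cloud to be gapped, so discrete and continuous symmetries are handled by the same argument. The frozen qubits act on their neighbours as static fields.

The second stage uses these fields to build gapped mediators. A mediator with susceptibility matrix $\chi$ turns two couplings $L_1,L_2$ into the coupling $-L_1\chi L_2$, and parallel copies give it any polynomial weight. Each hardness proof then reduces to finding a known hard interaction in a cone of $3\times3$ matrices.

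\subsection{Main Results}

Call a normal matrix $M$ \emph{ferromagnetic} if $-\|M\|$ is an eigenvalue of $M$. Table~\ref{tab:main} summarizes the classification, which is Theorem~\ref{thm:class}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Normal matrix $M$}&\textbf{Example}&\textbf{Complexity}&\textbf{Known before}\\
\midrule
symmetric, $\mu_2+\mu_3>0$&$XX+YY$&QMA-complete&$\mu_1=\mu_2=\mu_3$\\
not symmetric&$XY-YX-XX-YY$&QMA-complete&$\alpha ZZ+\beta(XY-YX)$\\
symmetric, $\mu_2+\mu_3\le0$, rank $\ge2$&$2ZZ-XX$&StoqMA-complete&no case\\
rank one&$ZZ$&NP-complete&all cases\\
\midrule
ferromagnetic&$-XX-YY$&in BQP&all cases\\
\bottomrule
\end{tabular}
\caption{The complexity of $\SIH_2(M)$. The first four rows assume that $M$ is not ferromagnetic. The eigenvalues of a symmetric $M$ are $\mu_1\ge\mu_2\ge\mu_3$. The last column lists the unit-weight results known to us.}
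\label{tab:main}
\end{table}

\paragraph{QMA-complete interactions.}
Every XYZ interaction in the QMA-complete region of Piddock and Montanaro~\cite{PM17} stays QMA-complete on unweighted simple graphs (Theorem~\ref{thm:axis}). For example,
\[
\boxed{\text{unweighted }XX+YY+J\,ZZ\text{ is QMA-complete for every }J>-1.}
\]
The case $J=0$ answers a question of Childs, Gosset and Webb~\cite{CGW16}. For $J\le-1$ the problem is trivial.

\paragraph{Stoquastic interactions.}
Theorem~\ref{thm:stoq} lowers the locality in the stoquastic theorem of~\cite{Hec26a} from three to two:
\[
\boxed{\mathrm{Stoq\text{-}SIH}_2\text{ is StoqMA-complete}.}
\]
One may use $-XX+YY+2ZZ$, the interaction from which the three-local term of~\cite{Hec26a} is built. One-local problems are in P, so no further reduction is expected.

\paragraph{Generic interactions.}
Corollary~\ref{cor:generic} covers half of the full nine-dimensional parameter space, up to a null set. It implies that
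\[
\boxed{\text{for almost every }M,\ \SIH_2(M)\text{ or }\SIH_2(-M)\text{ is QMA-complete}.}
\]

\subsection{Relation to Previous Work}\label{sec:previous}

\paragraph{Weighted interactions.}
Cubitt and Montanaro~\cite{CM16} classified two-qubit interactions with weights of both signs. For XYZ interactions with positive weights, the hard cases were identified by Piddock and Montanaro~\cite{PM17} and by Marwaha and Sud~\cite{MS26}. These are our source problems. The remaining XYZ cases are covered by the quantum algorithm of Bravyi, Gosset, Liu and Wong~\cite{BGLW26}.

\paragraph{Unweighted two-local interactions.}
The closest earlier work is Hecker's classification of $\alpha ZZ+\beta(XY-YX)$~\cite{Hec26b}. Its matrices are normal, so that classification is a special case of ours. The same paper reports two proofs that unweighted Quantum Max-Cut, the case $M=I$, is QMA-complete. One, by Grinko, holds on triangle-free graphs. The other, cited there as [Gha+26], holds on induced subgraphs of the triangular lattice of maximum degree three. We know these two works only through that account. Our graphs have unbounded degree, so for $M=I$ their results are stronger than ours. The unweighted XY model was known to be QMA-complete within a prescribed magnetization sector~\cite{CGW16}.

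\paragraph{Techniques.}
Replacing strong couplings by parallel mediators attached to a polarized core is due to Cao and Nagaj~\cite{CN15}. Hecker~\cite{Hec26b} carried this out with one interaction, using a complete bipartite core, and also used a collective-spin core. We take from that work the cancellation of one-body terms by oppositely polarized mediators. Schuch and Verstraete~\cite{SV09} used mediators in strong fields to filter Pauli components. Piddock~\cite{Pid25} analysed clouds of qubits through Lieb's classical limit~\cite{Lie73}. Double-commutator bounds for symmetry-breaking states are standard~\cite{KT94}. Marwaha and Sud~\cite{MS26} used complete bipartite gadgets, with weights, to amplify Ising anisotropy.

What we add is a pinning lemma that needs no gap (Lemma~\ref{lem:cloud}), a compiler that applies uniformly in $M$ (Theorem~\ref{thm:compiler}), and mediators that reach the whole of each hard region.

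\subsection{Organization}

Section~\ref{sec:background} collects notation and quoted results. Section~\ref{sec:framework} defines the problems, and Section~\ref{sec:compiler} constructs the compiler. Sections~\ref{sec:qma} and~\ref{sec:stoq} prove QMA- and StoqMA-completeness. Section~\ref{sec:consequences} assembles the classification, and Section~\ref{sec:discussion} lists what remains open.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Notation}

\begin{itemize}
\item \textbf{Couplings.} Let $\bs_i=(X_i,Y_i,Z_i)^\T$. For $L\in\R^{3\times3}$ and $i\ne j$, put $L[i,j]=\bs_i^\T L\,\bs_j$, so that $L^\T[i,j]=L[j,i]$. A triple $(x,y,z)$ denotes a diagonal matrix, and $R_\theta$ is the rotation of the $xy$-plane by $\theta$. For a unit vector $\ve n$, put $\Pi_{\ve n}=I-\ve n\ve n^\T$.
\item \textbf{Energies and pinning.} The ground energy of $H$ is $\lambda(H)$. To \emph{pin} a qubit along $\ve n$ is to compress the Hamiltonian to the state of that qubit with Bloch vector $\ve n$.
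\item \textbf{Symmetries.} Every orthogonal matrix $O$ is induced on Bloch vectors by a unitary or an antiunitary. Applying it to all qubits preserves the spectrum. It replaces each coupling $L$ by $OLO^\T$ and each field $\ve b\cdot\bs_i$ by $O\ve b\cdot\bs_i$. The case $O=-I$ is time reversal.
\item \textbf{Constants.} All fixed real numbers, including the entries of $M$, are polynomial-time computable. Constants in $O(\cdot)$ depend only on fixed data.
\end{itemize}

\subsection{Weighted Hamiltonians}

The \emph{weighted problem} for a fixed $L$ is the Local Hamiltonian problem for $\sum_e w_eL[e]$, with polynomially bounded weights $w_e\ge0$ and an inverse-polynomial promise gap.

\begin{thm}[\cite{PM17,MS26}]\label{thm:weighted}
Let $L$ be symmetric with eigenvalues $x,y,z$.
\begin{enumerate}
\item If $x+y$, $x+z$ and $y+z$ are positive, the weighted problem is QMA-complete.
\item If $z>\max(|x|,|y|)$ and $(x,y)\ne(0,0)$, the weighted problem is StoqMA-hard.
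\end{enumerate}
\end{thm}

Part 1 is in~\cite[Theorem 2]{PM17}. Part 2 follows from Part 1 if $x+y>0$, is in~\cite[Theorem 2]{PM17} if $x+y=0$, and is~\cite[Theorem 3]{MS26} if $x+y<0$. The last reference uses as parameters the triplet energies above the singlet, which are twice the pairwise sums.

\begin{thm}[{special case of~\cite{BGLW26}}]\label{thm:sf}
Consider sums of couplings $(x,y,z)[i,j]$ with polynomially bounded coefficients that obey the Suzuki--Fisher condition $-z\ge\max(|x|,|y|)$. Their ground energy can be estimated to inverse-polynomial additive error in quantum polynomial time.
\end{thm}

\subsection{Two Standard Tools}

\paragraph{The Projection Lemma~\cite{KKR06}.}
Let $H_2\succeq0$ have kernel $\mathcal S\ne0$ and gap $\Gamma>2\|H_1\|$. Then
\[
0\le\lambda(H_1|_{\mathcal S})-\lambda(H_1+H_2)\le\frac{\|H_1\|^2}{\Gamma-2\|H_1\|}.
\]

\paragraph{Spin coherent states~\cite{Lie73}.}
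Let $|\ve n\rangle$ be the coherent states of spin $j$, and let $d\ve n$ be the uniform probability measure on the sphere. The operators $(2j+1)|\ve n\rangle\langle\ve n|\,d\ve n$ form a measurement, and the spin operator is
\begin{equation}\label{eq:coherent}
\ve J=(j+1)\int\ve n\,(2j+1)|\ve n\rangle\langle\ve n|\,d\ve n .
\end{equation}

\section{A Framework for Unweighted Exchange Hamiltonians}\label{sec:framework}

\subsection{Problems and Compilation}

A \emph{graph} $G$ is a directed graph without loops or repeated ordered pairs. We put $H_G=\sum_{e\in E(G)}M[e]$ and call these terms \emph{unit edges}.

\begin{defn}[$\SIH_2(M)$, following~\cite{Hec26a}]
The input is a graph $G$ on $n$ vertices and thresholds with $b-a\ge1/\mathrm{poly}(n)$. The task is to decide whether $\lambda(H_G)\le a$ or $\lambda(H_G)\ge b$, given that one of these holds.
\end{defn}

The problem is in QMA, and it is in StoqMA if $h_M$ is stoquastic~\cite{Hec26a}. Its complexity is unchanged when $M$ is rescaled by a positive constant or conjugated by an orthogonal matrix. For symmetric $M$, our reductions use each unordered pair at most once, so they produce ordinary simple graphs.

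\begin{defn}[Compilation]
A family of Hamiltonians \emph{compiles} if a deterministic algorithm, given a member $H$ and $\varepsilon\in(0,1)$, outputs a graph $G$ and a rational $c$ with
\[
|\lambda(H_G)-c-\lambda(H)|\le\varepsilon .
\]
The running time must be polynomial in $1/\varepsilon$, the description length of $H$, and the sum of the norms of its terms.
\end{defn}

If the instances of a weighted problem compile, then taking $\varepsilon=(b-a)/4$ and thresholds $a+c+\varepsilon$, $b+c-\varepsilon$ reduces that problem to $\SIH_2(M)$.

\subsection{Admissible Interactions}

\begin{defn}[Admissibility]
A matrix $M$ with $\|M\|=1$ is \emph{admissible} if there are $N\in\{M,\frac12(M+M^\T)\}$ and a unit vector $\ve v$ with $|N\ve v|=1$ such that:
\begin{enumerate}
\item[(A1)] every unit vector of the subspace $V=\{\ve x:|N\ve x|=|\ve x|\}$ equals $O\ve v$ for some orthogonal $O$ commuting with $M$;
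\item[(A2)] the convex cone $F$ generated by the vectors $W\ve v$, where $W$ ranges over nonempty products of $-M$ and $-M^\T$, is a linear subspace.
\end{enumerate}
We call $F$ the \emph{field space}.
\end{defn}

The condition $|N\ve v|=1$ forces $|M\ve v|=1$, so $\ve v=M^\T M\ve v$ lies in $F$.

\begin{lemma}[Normal forms]\label{lem:forms}
Let $M$ be normal and not ferromagnetic. After rescaling and orthogonal conjugation, $M$ has one of the following forms:
\begin{enumerate}
\item[(S)] $(\beta,\gamma,1)$ with $\beta,\gamma\in(-1,1]$ and $|\beta|\ge|\gamma|$, where $\beta\le\gamma$ if $|\beta|=|\gamma|$;
\item[(R1)] $\rho R_\theta\oplus1$ with $0<\rho\le1$ and $\sin\theta\ne0$;
\item[(R2)] $R_\theta\oplus\alpha$ with $|\alpha|<1$ and $\sin\theta\ne0$.
\end{enumerate}
Each form is admissible. The field space is the $z$-axis for (S) and (R1), and the $xy$-plane for (R2). In form (S), $\beta+\gamma>0$ if and only if $\beta>0$.
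\end{lemma}

\begin{proof}
A symmetric $M$ is diagonalizable, and $\|M\|$ is an eigenvalue while $-\|M\|$ is not. This gives (S), and the last claim follows from the ordering of $\beta$ and $\gamma$. Any other real normal matrix is conjugate to $\rho R_\theta\oplus\alpha$ with $\rho>0$ and $\sin\theta\neq0$. It is not ferromagnetic exactly when $\alpha>-\rho$. This gives (R1) if $\alpha\ge\rho$, and (R2) otherwise.

For (S), take $N=M$ and $\ve v=\ve z$, the third basis vector. Then $V$ is the eigenspace of $1$, and its orthogonal maps, extended by the identity, commute with $M$. For (R1), take $N=\frac12(M+M^\T)$ and $\ve v=\ve z$. Then $V=\R\ve z$, and $O=\pm I$ suffices. In both cases $-M\ve z=-M^\T\ve z=-\ve z$, so $F=\R\ve z$.

For (R2), take $N=M$. Then $V$ is the $xy$-plane, whose rotations commute with $M$. On this plane $-M$ rotates by an angle that is not a multiple of $\pi$, so $F=V$.
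\end{proof}

\subsection{Programmable Hamiltonians and Mediators}

\begin{defn}[Programmable Hamiltonian]
Let $M$ be admissible and let $\cL$ be a fixed finite set of matrices. A Hamiltonian is \emph{programmable over $\cL$} if it has the form
\[
H_G+\sum_ik_i\,\ve n_i\cdot\bs_i+\sum_ew_eL_e[e].
\]
Here the $k_i$ are integers, the $\ve n_i$ come from a fixed finite set of unit vectors in $F$, $L_e\in\cL$, and $w_e\ge0$. Pairs may repeat in the last sum. Irrational weights are rounded to the accuracy required.
\end{defn}

\begin{defn}[Mediator]
A \emph{mediator} is a fixed programmable Hamiltonian $K$ with a unique ground state $g$ and a distinguished qubit $o$, its \emph{port}. Its \emph{susceptibility} is the real symmetric matrix
\[
\chi_{ab}=\operatorname{Re}\,\langle g|\sigma_o^a\,(K-\lambda(K))^{-1}\sigma_o^b|g\rangle ,
\]
where the inverse is taken to be zero on $g$.
\end{defn}

For example, the one-qubit mediator $K=\ve n\cdot\bs$ has $\chi=\frac12\Pi_{\ve n}$.

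If $K$ is real and commutes with the parity $\prod_iZ_i$, then $\chi$ is diagonal, and we write $\chi=(\chi_x,\chi_y,\chi_z)$. Indeed, parity removes the $xz$ and $yz$ entries, and the $xy$ matrix element is purely imaginary.

\section{A General Two-Local Compiler}\label{sec:compiler}

Throughout this section $M$ is admissible. Let $\cC$ be the smallest set of matrices that obeys two rules.
\begin{enumerate}
\item[(C1)] Transposes and positive linear combinations of members of $\cC$ are in $\cC$.
\item[(C2)] Let $L_1,L_2\in\cC\cup\{M,M^\T\}$. Let $\chi$ be the susceptibility of a mediator that has no unit edges and whose couplings lie in $\cC$. Then $-L_1\chi L_2\in\cC$.
\end{enumerate}

\begin{thm}[Two-local compiler]\label{thm:compiler}
For every finite $\cL\subset\cC$, the Hamiltonians programmable over $\cL$ compile.
\end{thm}

We produce pinned qubits first, then fields, and then weighted couplings.

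\subsection{Pinning by a Cloud}

Call a finite set of unit vectors \emph{pinnable} if the Hamiltonians obtained from some $H_G$ by pinning qubits along vectors of the set compile.

\begin{lemma}[Cloud lemma]\label{lem:cloud}
The set $\{\ve v\}$ is pinnable.
\end{lemma}

\begin{proof}
Let $H'=H_{G'}$, let $R$ be the set of $q\ge1$ qubits to be pinned, and let $\lambda_*$ be the ground energy after pinning. By (A1), pinning all of $R$ along any one unit vector of $V$ gives the same value $\lambda_*$.

Add a set $A$ of $p$ new qubits and all edges from $A$ to $R$. If $N\ne M$, add the reverse edges too. The new terms sum to
\[
H_c=\nu\sum_{r\in R}\ve A^\T N\bs_r,\qquad\ve A=\sum_{a\in A}\bs_a,\qquad\nu\in\{1,2\}.
\]
Put $E_c=\lambda(H_c)$. The operator $H_c$ depends only on the total spins of $A$ and $R$. Hence $E_c$ is the least eigenvalue of polynomially many explicit matrices of dimension at most $(p+1)(q+1)$, and it can be approximated in polynomial time. The product state with $R$ along $\ve v$ and $A$ along $-N\ve v$ shows that $E_c\le-\nu pq$.

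Call a quantity \emph{negligible} if its modulus is at most $\mathrm{poly}(q,\|H'\|)\,p^{-c}$ for a fixed $c>0$. It suffices to show that $\lambda(H_c+H')-E_c-\lambda_*$ is negligible, since a polynomial $p$ then gives accuracy $\varepsilon$.

\paragraph{Low-energy states are frozen.}
Take any state. Measure the total spin $j$ of $A$, and then make the coherent-state measurement, with outcome $\ve n$. Put
\[
\ve x=\frac{2j+2}{p+2}\,\ve n,\qquad\ve y=-N^\T\ve x ,
\]
and let $\ve s_r$ be the Bloch vector of $r\in R$ conditioned on the outcome. All these vectors lie in the unit ball. By~\eqref{eq:coherent},
\begin{equation}\label{eq:classical}
\langle\ve A\rangle=(p+2)\,\mathbb E\,\ve x,\qquad
\langle H_c\rangle=-\nu(p+2)\,\mathbb E\sum_r\ve y\cdot\ve s_r .
\end{equation}
If $\langle H_c\rangle\le E_c+B$, it follows that $\mathbb E\sum_r(1-\ve y\cdot\ve s_r)\le(2q+B)/p$.

Let $\ve v_{\ve y}$ be a unit vector of $V$ nearest to $\ve y$, and let $\ve y_\perp$ be the component of $\ve y$ orthogonal to $V$. Let $\varsigma<1$ bound the singular values of $N$ other than $1$. The singular value decomposition gives $(1-\varsigma^2)|\ve y_\perp|^2\le1-|\ve y|^2$, and so $|\ve y-\ve v_{\ve y}|^2=O(1-|\ve y|)$. We also have $1-|\ve y|\le1-\ve y\cdot\ve s_r$ and $|\ve s_r-\ve y|^2\le2(1-\ve y\cdot\ve s_r)$. Therefore
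\begin{equation}\label{eq:frozen}
\mathbb E\Big[|\ve y-\ve v_{\ve y}|^2+\sum_r|\ve s_r-\ve v_{\ve y}|^2\Big]=O\Big(\frac{q+B}p\Big).
\end{equation}

We will combine this with the following fact. For a unit vector $\ve v'$, a state with Bloch vectors $\ve s_r$ fails the test ``all of $R$ points along $\ve v'$'' with probability at most $\delta=\frac12\sum_r|\ve s_r-\ve v'|$. It is therefore within trace distance $O(\sqrt\delta)$ of a state in which $R$ is pinned along $\ve v'$.

\paragraph{Lower bound.}
A ground state of $H_c+H'$ satisfies~\eqref{eq:frozen} with $B=2\|H'\|$. The measurement on $A$ does not change the mean of $H'$. Apply the preceding fact to each conditional state, with $\ve v'=\ve v_{\ve y}$, and average using Jensen's inequality. This shows that $\langle H'\rangle\ge\lambda_*$ up to a negligible error. Since $\langle H_c\rangle\ge E_c$, the lower bound follows.

\paragraph{Upper bound.}
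We localize the direction of the cloud at negligible cost in energy. Let $\psi$ be a ground state of $H_c$ on $A\cup R$ in which $A$ has a definite spin $j$. By~\eqref{eq:classical}, $E_c\ge-\nu(2j+2)q$, so $2j\ge p-2$. For a unit vector $\ve m$, define
\[
f_{\ve m}=f(\ve m\cdot\ve A/p),\qquad f(t)=\max(0,\,t-1+\xi),\qquad\xi=p^{-1/4}.
\]
The operator $H_c$ changes the eigenvalue of $\ve m\cdot\ve A$ by $0$ or $\pm2$, and $f$ is $1$-Lipschitz. In the eigenspaces of $\ve m\cdot\ve A$, the double commutator $[f_{\ve m},[H_c,f_{\ve m}]]$ thus has only two nonzero block diagonals, with blocks of norm at most $(2/p)^2\|H_c\|$. Hence
\[
\langle f_{\ve m}\psi|(H_c-E_c)|f_{\ve m}\psi\rangle
=\tfrac12\langle\psi|[f_{\ve m},[H_c,f_{\ve m}]]|\psi\rangle=O(q/p).
\]
By Schur's lemma, the average of $\|f_{\ve m}\psi\|^2$ over $\ve m$ is the normalized trace of $f_{\ve m}^2$ in spin $j$. This is $\Omega(\xi^3)$, because $f\ge\xi/2$ on an $\Omega(\xi)$ fraction of the eigenvalues. So for some $\ve m$, the normalized state $\phi\propto f_{\ve m}\psi$ satisfies
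\[
\langle H_c\rangle_\phi\le E_c+O(qp^{-1/4}),\qquad\langle\ve m\cdot\ve A\rangle_\phi\ge(1-\xi)p .
\]

The second inequality and~\eqref{eq:classical} give $\mathbb E|\ve x-\ve m|^2=O(\xi)$. By~\eqref{eq:frozen}, the vector $-N^\T\ve m$ is then negligibly far from some unit vector $\ve v'\in V$, and also from the Bloch vector in $\phi$ of each qubit of $R$. Tensor $\phi$ with a ground state of $H'$ pinned along $\ve v'$. The resulting state has energy at most $E_c+\lambda_*$, up to a negligible error.
\end{proof}

\subsection{Local Fields}

\begin{lemma}[Fields]\label{lem:fields}
The Hamiltonians programmable over the empty set compile.
\end{lemma}

\begin{proof}
An edge from $i$ to a qubit pinned along $\ve d$ acts as the field $M\ve d\cdot\bs_i$. The reverse edge acts as $M^\T\ve d\cdot\bs_i$.

Suppose that $\mathcal D$ is pinnable, and let the unit vector $\ve n$ be a nonnegative combination of the vectors $-M\ve d$ and $-M^\T\ve d$ with $\ve d\in\mathcal D$. We claim that $\mathcal D\cup\{\ve n\}$ is pinnable. Multiply the coefficients by a large $\Delta$ and round them to integers. Release each qubit that was pinned along $\ve n$, and join it to the corresponding numbers of new qubits pinned along vectors of $\mathcal D$. It then feels a field $\ve b=-\Delta\ve n+O(1)$.

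This field has the known ground energy $-|\ve b|$ and gap $2|\ve b|$, and its ground state points within $O(1/\Delta)$ of $\ve n$. By the Projection Lemma, a polynomial $\Delta$ reproduces the pinned ground energy to accuracy $\varepsilon$, up to a known shift. This proves the claim.

Starting from Lemma~\ref{lem:cloud}, the claim adds the directions of the nonzero vectors $W\ve v$ by induction on the length of $W$, and then their nonnegative combinations. By (A2), a constant number of steps makes any fixed finite set of unit vectors in $F$ pinnable.

It remains to write a unit vector $\ve n\in F$ as a finite sum of vectors $M\ve d$ and $M^\T\ve d$ with unit $\ve d\in F$. Then $O(|k|)$ new pinned qubits supply the field $k\ve n$. If $\dim F=1$, then $M\ve v=M^\T\ve v=\pm\ve v$, and (A2) forces the plus sign, so $\ve n=M\ve n$. If $\dim F\ge2$, the definition of $F$ gives $\ve n=M\ve a+M^\T\ve a'$ with $\ve a,\ve a'\in F$, and every vector of $F$ is a sum of unit vectors of $F$.
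\end{proof}

\subsection{Weighted Couplings}

Fix a mediator $K$ with susceptibility $\chi$, fix matrices $L_1,L_2$, and put $L=-L_1\chi L_2$. Let $\bar K$ be the time reverse of $K$, which is $K$ with its fields negated. Consider
\[
H=H_s+\sum_ew_eL[e],\qquad\Lambda=1+\|H_s\|+\sum_e(1+w_e),
\]
where $H_s$ is any Hamiltonian on the same qubits.

For an integer $\Delta$, form $\widetilde H$ by replacing the term on $e=(i,j)$ with $\lfloor w_e\Delta/4\rfloor$ \emph{mediator pairs}. A pair consists of new qubits carrying $\Delta K$ and $\Delta\bar K$, with ports $o$ and $\bar o$. It is attached by
\[
L_1[i,o]+L_2[o,j]+L_1[i,\bar o]+L_2[\bar o,j].
\]

\begin{lemma}[Parallel mediators]\label{lem:mediator}
If $\Delta/\Lambda$ exceeds a fixed constant, then
\[
|\lambda(\widetilde H)-c-\lambda(H)|=O(\Lambda^{3/2}\Delta^{-1/2})
\]
for an efficiently computable $c$.
\end{lemma}

\begin{proof}
Number the pairs $t=1,\dots,\ell$, where $\ell\le\Lambda\Delta$. After subtracting the ground energies of the mediators, write $\widetilde H=H_s+H_0+U$. Here $H_0\succeq0$ acts on the mediators, and $U=\sum_tU_t$ with
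\[
U_t=\ve O_t\cdot(\bs_o+\bs_{\bar o}),\qquad\ve O_t=L_1^\T\bs_i+L_2\bs_j .
\]
Let $P_t$ project onto the ground state of pair $t$. Put $Q_t=I-P_t$, $P=\prod_tP_t$, $Q=I-P$ and $\hat n=\sum_tQ_t$. Then $H_0\succeq\Omega(\Delta)\,\hat n$.

\paragraph{The effective Hamiltonian.}
Time reversal negates the mean of the port spin, so $P_tU_tP_t=0$. Thus $U_tP$ excites pair $t$ and no other, and $\Sigma=PUH_0^{-1}UP$ is a sum over pairs. Within a pair, each port excites only its own mediator. Time reversal also conjugates the matrix elements that define $\chi$, so their imaginary parts cancel. Pair $t$ therefore contributes
\[
\frac2\Delta\sum_{a,b}\chi_{ab}O_t^aO_t^b
=\frac2\Delta\operatorname{tr}\big(L_1\chi L_1^\T+L_2^\T\chi L_2\big)-\frac4\Delta L[i,j].
\]
It follows that $\|\Sigma\|=O(\Lambda)$. It also follows that $H_s-\Sigma$ equals $H$ plus a known scalar, up to a rounding error of norm $O(\Lambda/\Delta)$.

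\paragraph{The error.}
The norm of $U$ may exceed the gap of $H_0$, so we use a relative bound. Since $U_t=Q_tU_t+P_tU_tQ_t$, every unit vector $\psi$ in the range of $Q$ satisfies
\[
|\langle\psi|U|\psi\rangle|\le O(1)\sum_t\|Q_t\psi\|\le O(\sqrt\ell\,)\,\langle\hat n\rangle^{1/2}\le O(\sqrt\ell\,)\,\langle\hat n\rangle .
\]
For $|E|=O(\Lambda)$ we thus have, on the range of $Q$,
\[
(1-\eta)H_0\preceq Q(\widetilde H-E)Q\preceq(1+\eta)H_0,\qquad\eta=O(\sqrt{\Lambda/\Delta}\,)\le\tfrac12 .
\]
Now $\widetilde H\succeq E$ holds if and only if the Schur complement
\[
H_s-E-PU\big(Q(\widetilde H-E)Q\big)^{-1}UP
\]
is positive semidefinite. Inversion reverses operator order, so this complement is within $2\eta\|\Sigma\|$ of $H_s-\Sigma-E$ in norm. Hence $|\lambda(\widetilde H)-\lambda(H_s-\Sigma)|\le2\eta\|\Sigma\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compiler}]
The set $\cL$ is derived in a fixed number of steps (C1) and (C2), which we undo in reverse order. A step (C1) is undone by rewriting terms. A step (C2) is undone by Lemma~\ref{lem:mediator}, with all other terms placed in $H_s$ and with $\Delta$ polynomial in $\Lambda/\varepsilon$.

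The output is again programmable. The mediator has no unit edges, so $\Delta K$ and $\Delta\bar K$ consist of integer fields and couplings derived earlier. Each use of $M$ or $M^\T$ as $L_1$ or $L_2$ is a unit edge to a new qubit, so no edge is repeated. When no couplings remain, we apply Lemma~\ref{lem:fields}. There are constantly many steps, and each has polynomial overhead.
\end{proof}

\section{QMA-Hardness of Unweighted Exchange Interactions}\label{sec:qma}

By Theorems~\ref{thm:weighted} and~\ref{thm:compiler}, $\SIH_2(M)$ is QMA-complete as soon as $\cC$ contains a symmetric matrix whose eigenvalues have positive pairwise sums. We split the search according to the dimension of the field space.

\subsection{Fields in a Plane or in All Directions}

\begin{thm}\label{thm:plane}
$\SIH_2(M)$ is QMA-complete in each of the following cases:
\begin{enumerate}
\item $M$ has the form (R2);
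\item the largest singular value of $M$ is simple, and no closed convex cone other than $\{0\}$ and $\R^3$ is mapped into itself by both $-M$ and $-M^\T$.
\end{enumerate}
\end{thm}

\begin{proof}
In the second case, normalize $\|M\|=1$ and take $N=M$. Then $V$ is a line, so (A1) holds with $O=\pm I$. The closure of $F$ is a nonzero invariant cone, so the convex set $F$ is dense and therefore equals $\R^3$.

In both cases, then, $M$ is admissible with $N=M$ and $\dim F\ge2$. There is also a unit vector $\ve n\in F$ with $V\cap\ve n^\perp=\R\ve v$. Put $\ve u=M\ve v$ and $B=M\Pi_{\ve n}M^\T$. Then $0\preceq B\preceq I$, and the eigenspace of $1$ is $\R\ve u$. Choose a unit vector $\ve n'\in F$ orthogonal to $\ve u$. Rule (C2) with one-qubit mediators gives
\[
-(B\,\Pi_{\ve n'})^kB\in\cC\qquad(k\ge0).
\]
These matrices converge to $-\ve u\ve u^\T$, which thus lies in the closure $\overline\cC$.

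Suppose that $-\ve a\ve b^\T\in\overline\cC$ with $\ve a\in F$. Apply (C2) with $L_1\in\{M,M^\T\}$ and a one-qubit mediator whose field is orthogonal to $\ve a$. This shows that we may replace $\ve a$ by $-M\ve a$ or by $-M^\T\ve a$. Since $-M^\T\ve u=-\ve v$, rule (C1) and (A2) give $-\ve a\ve u^\T\in\overline\cC$ for all $\ve a\in F$. Transposing and repeating the argument gives $-\ve a\ve b^\T\in\overline\cC$ for all $\ve a,\ve b\in F$.

As $F$ is a subspace of dimension at least two, $\overline\cC$ contains an orthogonal projector of rank two. Its eigenvalues $1,1,0$ have positive pairwise sums. So do the eigenvalues of the symmetric part of any sufficiently close member of $\cC$, and this symmetric part is in $\cC$ by (C1).
\end{proof}

\subsection{Fields Along One Axis}

\begin{thm}\label{thm:axis}
$\SIH_2(M)$ is QMA-complete if $M$ has the form (R1), or the form (S) with $\beta>0$.
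\end{thm}

For any matrix of the form (S) or (R1), write $M=M_\perp\oplus1$. Repeated use of the mediator $K=Z$ gives
\begin{equation}\label{eq:Dk}
D_k:=-(-M_\perp)^k\oplus0\in\cC\qquad(k\ge2).
\end{equation}
These couplings have no $ZZ$ component. We recover one with an entangled mediator.

\begin{lemma}[Dimer mediator]\label{lem:dimer}
Let $M$ have the form (S) with $\beta\ne0$. There are $\chi_x,\chi_y,\chi_z>0$ such that $\cC$ contains
\[
L_-=-(\beta^2\chi_x,\ \gamma^2\chi_y,\ \chi_z),\qquad
L_+=(\beta^3\chi_x^2,\ \gamma^3\chi_y^2,\ \chi_z^2).
\]
If $|\gamma|<|\beta|$, the ratio $\chi_y/\chi_z$ can be taken arbitrarily close to $1$.
\end{lemma}

\begin{proof}
Let $k\ge2$ be even, put $t=(\gamma/\beta)^k\ge0$, and let $1/\delta$ be a positive integer. Take port $1$ in
\[
K=\beta^{-k}D_k[1,2]+\delta Z_1-\delta^2Z_2=-X_1X_2-tY_1Y_2+\delta Z_1-\delta^2Z_2 .
\]
The multiple $\delta^{-2}K$ has integer fields, and rescaling $K$ only rescales $\chi$. The eigenvalues of $K$ in the odd and even parity sectors are
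\[
\pm\sqrt{(\delta+\delta^2)^2+(1+t)^2}\qquad\text{and}\qquad\pm\sqrt{(\delta-\delta^2)^2+(1-t)^2},
\]
respectively. So the ground state $g$ is unique, and it has nonzero amplitude on both $|01\rangle$ and $|10\rangle$. The susceptibility is diagonal. Its diagonal entries are positive, because the entangled state $g$ is not an eigenvector of any $\sigma_1^a$. Rule (C2) gives $L_-=-M\chi M$ and $L_+=-M\chi L_-$.

For the last claim, first set $t=0$ and $s=\delta+\delta^2$. Differentiating the ground energy $-\sqrt{1+s^2}$ once and twice in the field on qubit $1$ gives
\[
\langle Z_1\rangle=-\frac s{\sqrt{1+s^2}},\qquad\chi_z=\frac1{2(1+s^2)^{3/2}} .
\]
The identity $[K,X_1]=2i\delta Y_1$ gives $(K-\lambda(K))^{-1}Y_1g=X_1g/(2i\delta)$, so $\chi_y=-\langle Z_1\rangle/(2\delta)$. Therefore
\[
\chi_y/\chi_z=(1+\delta)(1+s^2),
\]
which tends to $1$ as $\delta\to0$. For fixed $\delta$, the susceptibility is continuous in $t$. If $|\gamma|<|\beta|$, then $t\to0$ as $k\to\infty$.
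\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
In the form (R1), $-M_\perp=\rho R_\varphi$ with $0<|\varphi|<\pi$. Steps of this size cannot skip an open half-circle, so $\cos k\varphi<0$ for some $k\ge2$. Then $D_k+D_k^\T$ is a positive multiple of $(1,1,0)$.

Now let $M$ have the form (S) with $\beta>0$. If $\gamma\ge0$, then $L_+$ has positive pairwise sums. Otherwise $-\beta<\gamma<0$. Since $|\gamma|<1$, Lemma~\ref{lem:dimer} lets us arrange that $L_+=(x,y,z)$ has $x>0$ and $z>|y|$. For odd $k\ge3$,
\[
L_++z\beta^{-k}D_k=\big(x+z,\ y+z(\gamma/\beta)^k,\ z\big)\in\cC .
\]
For large $k$ the middle entry has modulus less than $z$, so all pairwise sums are positive.
\end{proof}

\section{Stoquastic Exchange Interactions}\label{sec:stoq}

\begin{thm}\label{thm:stoq}
$\SIH_2(M)$ is StoqMA-complete if $M$ has the form (S) with $\beta<0$.
\end{thm}

Here $-1<\beta\le-|\gamma|$. The coupling $L_+$ has a positive $ZZ$ component, but its other components may be larger. We need a mediator that transmits $Z$ much better than $X$ and $Y$. We build it from unit edges, which is allowed because it is used only in the outermost step of the reduction.

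\subsection{A Complete Bipartite Mediator}

Fix a small rational $\tau>0$ and write $M+\tau D_2=(\beta',\gamma',1)$. Thus $\beta'=\beta-\tau\beta^2$ and $\gamma'=\gamma-\tau\gamma^2$, and for small $\tau$,
\[
\beta'+\gamma'<0,\qquad\beta'-\gamma'\le0,\qquad|\gamma'|\le|\beta'|<1 .
\]
Let $A$ and $B$ be sets of $m$ qubits each. Put a unit edge and the coupling $\tau D_2$ on every pair in $A\times B$. Writing $Z_A=\sum_{a\in A}Z_a$, and similarly for the other operators, we obtain
\[
K_m=Z_AZ_B+T,\qquad T=\beta'X_AX_B+\gamma'Y_AY_B .
\]
The port $o$ is any qubit of $A$.

\begin{lemma}\label{lem:neel}
For all large $m$, $K_m$ has a unique ground state. Its susceptibility $\chi^{(m)}$ is diagonal, with
\[
\chi_z^{(m)}\ge\tfrac15,\qquad0<\chi_x^{(m)},\chi_y^{(m)}\le O(1/m).
\]
\end{lemma}

\begin{proof}
The off-diagonal entries of $K_m$ are $0$ or $\beta'\pm\gamma'$, so they are nonpositive. Split $K_m$ into irreducible blocks in the computational basis. Each block has a fixed parity. Since $\beta'+\gamma'\ne0$, all strings of equal Hamming weight lie in one block. By the Perron--Frobenius theorem, each block has a unique lowest state, which is nonnegative and invariant under permutations of $A$ and of $B$.

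The two N\'eel strings $0^m1^m$ and $1^m0^m$ lie in a common block. We first show that the lowest energy in every other block is higher by $\Omega(m)$.

\paragraph{A bound on the transverse terms.}
The permutation-invariant states have a basis $|k,l\rangle$, where $k$ counts the ones in $A$ and $l$ counts the zeros in $B$. On this space $K_m+m^2=D+T$, where
\[
D=m^2+Z_AZ_B=2m(k+l)-4kl\ge(k+l)(2m-k-l).
\]
We have $\pm2X_AX_B\preceq X_A^2+X_B^2$, and the same for $Y$ and $Z$. We also have $X_A^2+Y_A^2+Z_A^2=m(m+2)$, and the same for $B$. Together these give
\begin{equation}\label{eq:T}
T\succeq-|\beta'|\big(m^2+2m-\tfrac12Z_A^2-\tfrac12Z_B^2\big)\succeq-|\beta'|(D+2m).
\end{equation}

\paragraph{Comparison with two oscillators.}
In the spirit of Holstein and Primakoff~\cite{HP40}, identify $|k,l\rangle$ with the Fock basis of two modes and define
\[
\mathcal H_\eta=2(1-\eta)(a_1^\dagger a_1+a_2^\dagger a_2)
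+(\beta'+\gamma')(a_1^\dagger a_2^\dagger+a_1a_2)
+(\beta'-\gamma')(a_1^\dagger a_2+a_2^\dagger a_1).
\]
The matrix $T/m$ is obtained from the off-diagonal part of $\mathcal H_\eta$ by replacing each ladder amplitude $\sqrt{k+1}$ with $\sqrt{(k+1)(1-k/m)}$, which is no larger.

In position and momentum variables,
\[
\mathcal H_\eta=(1-\eta)(x_1^2+x_2^2+p_1^2+p_2^2-2)+2\beta'x_1x_2-2\gamma'p_1p_2 .
\]
For $0\le\eta<1-|\beta'|$ this is a pair of stable oscillators in the coordinates $x_1\pm x_2$. It has a unique Gaussian ground state, with energy $e_\eta$, gap $\omega_\eta>0$ and overlap $c_\eta>0$ with $|0,0\rangle$. All three are continuous in $\eta$. A unit vector orthogonal to $|0,0\rangle$ has energy at least $e_\eta+\omega_\eta c_\eta^2$. Fix small constants $\eta,\kappa>0$ for which this is at least $e_0+2\kappa$.

The entries of $(D+T)/m$ converge to those of $\mathcal H_0$. Using finite truncations of the Gaussian as trial states, we get
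\begin{equation}\label{eq:trial}
\lambda(K_m)+m^2\le m(e_0+o(1)).
\end{equation}

\paragraph{The other blocks.}
Let $\psi\ge0$ be the lowest state of a block without the N\'eel strings. It vanishes on $|0,0\rangle$ and $|m,m\rangle$. Choose fixed nonnegative Lipschitz functions $f_0,f_1,f_2$ of $s=(k+l)/m$ with $\sum_if_i^2=1$, supported in $[0,2\eta]$, $[\eta,2-\eta]$ and $[2-2\eta,2]$ respectively. Summing over basis labels $u,u'$, we have
\[
\sum_i\langle f_i\psi|D+T|f_i\psi\rangle-\langle\psi|D+T|\psi\rangle
=-\frac12\sum_{i,u,u'}T_{uu'}\psi_u\psi_{u'}\big(f_i(u)-f_i(u')\big)^2=O(1).
\]
The estimate holds because $T$ is entrywise nonpositive, has norm $O(m^2)$, and changes $s$ by at most $2/m$.

On the support of $f_0$ we have $D\ge2(1-\eta)m(k+l)$. Since $f_0\psi$ is nonnegative, the entrywise comparison with $\mathcal H_\eta$ gives
\[
\langle f_0\psi|D+T|f_0\psi\rangle\ge m\langle f_0\psi|\mathcal H_\eta|f_0\psi\rangle\ge m(e_0+2\kappa)\|f_0\psi\|^2 .
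\]
The same bound holds for $f_2\psi$, by the symmetry $(k,l)\mapsto(m-k,m-l)$. On the support of $f_1$ we have $D\ge\eta m^2$, so for large $m$ it holds for $f_1\psi$ by~\eqref{eq:T}. Adding the three bounds and comparing with~\eqref{eq:trial}, we find that $\psi$ has energy at least $\lambda(K_m)+\kappa m$ for large $m$.

\paragraph{The susceptibility.}
The ground state $g$ therefore lies in the N\'eel block and is unique. As $K_m$ is real and conserves parity, $\chi^{(m)}$ is diagonal. The unit vectors $X_og$ and $Y_og$ have the opposite parity, so they lie in other blocks. This gives $0<\chi_x^{(m)},\chi_y^{(m)}\le1/(\kappa m)$.

Put $\bar Z=Z_A/m$. The global spin flip commutes with $K_m$, so $\langle Z_o\rangle=0$. Permutation invariance gives $\langle Z_o\bar Z\rangle=\langle\bar Z^2\rangle$. By Cauchy--Schwarz and the identity $[\bar Z,[K_m,\bar Z]]=-4T/m^2$,
\[
\langle\bar Z^2\rangle^2\le\chi_z^{(m)}\big\langle\bar Z(K_m-\lambda(K_m))\bar Z\big\rangle
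=\chi_z^{(m)}\cdot\frac{-2\langle T\rangle}{m^2}\le4\chi_z^{(m)} .
\]
A N\'eel string has $\langle D+T\rangle=0$, so~\eqref{eq:T} gives $\langle D\rangle=O(m)$ in the state $g$. Hence $\langle\bar Z^2\rangle\ge\langle Z_AZ_B\rangle^2/m^4\to1$, and $\chi_z^{(m)}\ge1/5$ for large $m$.
\end{proof}

\subsection{Correctness and StoqMA-Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:stoq}]
The off-diagonal entries of $h_M$ are $0$ or $\beta\pm\gamma\le0$, so the problem is in StoqMA.

For hardness, take $L_\pm$ from Lemma~\ref{lem:dimer} and put
\[
L=-L_-\,\chi^{(m)}L_+=\big(\beta^5\chi_x^3\chi_x^{(m)},\ \gamma^5\chi_y^3\chi_y^{(m)},\ \chi_z^3\chi_z^{(m)}\big).
\]
The first entry is nonzero. By Lemma~\ref{lem:neel}, we can fix a constant $m$ for which the third entry exceeds the moduli of the other two. The weighted problem for $L$ is then StoqMA-hard by Theorem~\ref{thm:weighted}.

Let $(H,a,b)$ be an instance of it, and put $\varepsilon=\min(1,b-a)/8$. Apply Lemma~\ref{lem:mediator} with $K=K_m$, $L_1=L_-$, $L_2=L_+$ and $H_s=0$. For a polynomial $\Delta$, this gives $\widetilde H$ and $c$ with $|\lambda(\widetilde H)-c-\lambda(H)|\le\varepsilon$.

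In $\widetilde H/\Delta$, every copy of $K_m$ has coefficient one. So $\widetilde H/\Delta$ is programmable over $\{D_2,L_-,L_+\}\subset\cC$. Theorem~\ref{thm:compiler}, with accuracy $\varepsilon/\Delta$, now gives a graph $G$ and a known $c'$ such that
\[
\big|\lambda(H_G)-c'-\lambda(H)/\Delta\big|\le2\varepsilon/\Delta .
\]
The resulting instance of $\SIH_2(M)$ has promise gap at least $(b-a)/(2\Delta)$, which is inverse polynomial.
\end{proof}

\section{The Classification and Further Consequences}\label{sec:consequences}

\subsection{Normal Interactions}

\begin{thm}[Classification]\label{thm:class}
Let $M$ be a real normal $3\times3$ matrix. If $M$ is ferromagnetic, then $\SIH_2(M)$ is in BQP. Otherwise:
\begin{enumerate}
\item If $M$ is not symmetric, $\SIH_2(M)$ is QMA-complete.
\item If $M$ is symmetric with eigenvalues $\mu_1\ge\mu_2\ge\mu_3$, then $\SIH_2(M)$ is QMA-complete if $\mu_2+\mu_3>0$, NP-complete if $\mu_2=\mu_3=0$, and StoqMA-complete in all other cases.
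\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be ferromagnetic. If it is symmetric, it is conjugate to some $(x,y,z)$ with $-z\ge\max(|x|,|y|)$, and Theorem~\ref{thm:sf} applies. If it is not, it is conjugate to $\rho R_\theta\oplus\alpha$ with $\alpha\le-\rho$. The eigenvalues of $h_M$ are then $\alpha,\alpha,-\alpha\pm2\rho$, and $|00\rangle$ attains the least of them, $\alpha$. So $\lambda(H_G)=\alpha|E(G)|$.

If $M$ is not ferromagnetic, apply Lemma~\ref{lem:forms}. Theorems~\ref{thm:plane} and~\ref{thm:axis} cover (R2), (R1), and (S) with $\beta>0$. Theorem~\ref{thm:stoq} covers (S) with $\beta<0$. If $\beta=0$, then $h_M=Z\otimes Z$. This problem is classical and contains unweighted Max-Cut, so it is NP-complete~\cite{GJS76}.
\end{proof}

The first two boxed statements of the introduction are the cases $M=(1,1,J)$ and $M=(-1,1,2)$.

\subsection{Generic Interactions}

\begin{cor}\label{cor:generic}
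There is a set of Lebesgue measure zero in $\R^{3\times3}$ such that the following holds for every $M$ outside it. If $S=\frac12(M+M^\T)$ is not ferromagnetic, then $\SIH_2(M)$ is QMA-complete. Moreover, at least one of $\SIH_2(M)$ and $\SIH_2(-M)$ is QMA-complete.
\end{cor}

\begin{proof}
Exclude the matrices for which a singular value is repeated, an eigenvector of $S$ lies in the kernel of $M-M^\T$, or two eigenvalues of $S$ sum to zero. These form a null set. By the last exclusion, $S$ and $-S$ are not both ferromagnetic, so the second claim follows from the first.

No proper nonzero subspace is invariant under both $M$ and $M^\T$. Otherwise its orthogonal complement would be invariant too, and one of the two would be a line spanned by an eigenvector of $S$ in the kernel of $M-M^\T$.

Suppose that a closed convex cone $\mathcal K\ne\{0\},\R^3$ is preserved by $-M$ and $-M^\T$. The subspaces $\mathcal K\cap(-\mathcal K)$ and $\mathcal K-\mathcal K$ are invariant, so $\mathcal K$ is pointed and has nonempty interior. A linear map that preserves such a cone has its spectral radius as an eigenvalue~\cite{Bir67}. Applied to $-S$, this says that $S$ is ferromagnetic. So if $S$ is not ferromagnetic, no such cone exists, and Theorem~\ref{thm:plane} applies.
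\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

For XYZ interactions, every hardness result in the positive-weight classification of~\cite{PM17,MS26} holds with all weights equal to one. The extra qubit in the singleton construction of~\cite{Hec26a} is therefore not needed for any of them.

\paragraph{Degree and geometry.}
The cloud and the parallel mediators create vertices of polynomial degree. Our results do not improve the geometrically local theorems of~\cite{Hec26a}, or the lattice result for the Heisenberg interaction. We do not know whether Theorem~\ref{thm:class} holds on graphs of bounded degree.

\paragraph{The remaining two-qubit interactions.}
Theorem~\ref{thm:plane} leaves open the non-normal matrices that have an invariant cone or a repeated largest singular value. An example is $X\otimes Z$. We have also not treated interactions with one-body terms, for which time reversal is no longer a symmetry.

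\paragraph{The ferromagnetic region.}
Marwaha and Sud~\cite{MS26} conjecture that the symmetric ferromagnetic problems are in BPP, even with weights. This would replace BQP by BPP in Theorem~\ref{thm:class}.

\end{document}
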